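\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{problem}{Connectedness Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\pslc}{\mathrm{PSL}_2\CC}
\newcommand{\slc}{\mathrm{SL}_2\CC}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tri}{\mathfrak{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Moving branch points on $\mathbb{CP}^1$--structures]{Moving branch points on meromorphic\\ $\mathbb{CP}^1$--structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
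\subjclass[2020]{57M50, 30F30, 34M56}

\begin{abstract}
We determine the connected components of the space of branched projective structures with prescribed generic framed holonomy, on a surface of negative Euler characteristic with $b\geq1$ poles of odd order. For every number $k\geq 1$ of branch points there are exactly $2^{b-1}$ components, distinguished by signs at the poles. The main step holds for every holonomy and also on closed surfaces: a branch point can be moved into any open subset of the surface. We deduce this from the positivity of a cotangent line bundle on the moduli space of curves. It follows that generically all branch points can be pushed into the irregular singularities. It also follows that, when no essential simple closed curve has trivial holonomy, all branch points can be merged into one, up to bubbling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

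We study complex projective structures with a common holonomy, and the deformations that connect them when branch points are allowed. Throughout, $\Sigma$ is a closed oriented surface of genus $g$ with $n\geq0$ punctures removed, and $2g+n>2$. A closed curve is \emph{essential} if it is not null-homotopic in $\Sigma$, so peripheral curves are essential.

Unbranched structures with a given holonomy form a discrete set. The Grafting Conjecture of Gallo, Kapovich and Marden \cite[\S12]{GKM} predicts that they are all related by grafting. Ballas, Bowers, Casella and Ruffoni \cite{BBCR} proved this for tame, relatively elliptic structures on the thrice--punctured sphere, by reducing each of them to an atomic triangle. Structures with $k\geq1$ branch points come instead in $k$--dimensional families with constant holonomy, obtained by \emph{moving branch points}. These are the isomonodromic deformations of a second--order linear ODE with $k$ apparent singularities. The counterpart of the Grafting Conjecture is the following.

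\begin{problem}[{\cite[\S1]{CDF}; compare \cite[Problems 12.1.2, 12.2.1]{GKM}}]
Find the connected components of the space of projective structures with given holonomy and $k\geq1$ branch points.
\end{problem}

Calsamiglia, Deroin and Francaviglia \cite{CDF} proved that this space is connected for quasi-Fuchsian holonomy on a closed surface. They also observed that it can be disconnected for other holonomies. Their proof decomposes the surface along the preimage of the limit set, which gives no information when the holonomy is dense.

We solve the problem, for generic holonomy, on surfaces with irregular singularities of odd order. Here the Schwarzian derivative has a pole of order $m+2\geq3$ at a puncture. The developing map has $m$ asymptotic values there (up to the holonomy), and these form a \emph{framing} $F$ of the holonomy $\rho$; see \S\ref{subsec:tracts}. We write $\M_k(\rho,F)$ for the set of marked structures with framed holonomy $(\rho,F)$ and $k$ branch points, counted with multiplicity. Each structure also selects a lift to $\slc$ of the holonomy around each pole (\S\ref{subsec:signs}).

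\begin{introtheorem}\label{thm:A}
Suppose that the punctures of $\Sigma$ are $b\geq 1$ poles of odd order. Let $\rho:\pi_1(\Sigma)\to\pslc$ send no essential simple closed curve to the identity or to a hyperbolic element. Then for a residual set of framings $F$ the following holds for all $k\geq1$. Two structures in $\M_k(\rho,F)$ are connected by moving branch points if and only if they select the same lifts at the poles, and $\M_k(\rho,F)$ has exactly $2^{b-1}$ components.
\end{introtheorem}

A \emph{hyperbolic} element is one conjugate to $z\mapsto\lambda z$ with $\lambda>1$. So the hypothesis only excludes countably many proper real-analytic sets of representations. When there is a single pole the space is connected, in every genus, as soon as there is one branch point. In particular, moving that point realizes every grafting.

\subsection{Results for general surfaces}
The next three results allow poles of any order at least $3$, as well as tame and relatively elliptic punctures in the sense of \cite{BBCR}. The last two also apply to closed surfaces.

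To \emph{half-bubble} a structure is to insert a copy of $\cp$ along a ray going into a pole. This creates one branch point.

\begin{introtheorem}\label{thm:B}
Suppose that $\Sigma$ has at least one pole, and that $\rho$ is non-trivial on every essential simple closed curve. Then for a residual set of framings $F$ and all $k$, every structure in $\M_k(\rho,F)$ can be moved to one obtained from an unbranched structure by $k$ half-bubblings.
\end{introtheorem}

\begin{introtheorem}\label{thm:C}
Suppose that $\rho$ is non-trivial on every essential simple closed curve. Then every branched structure with holonomy $\rho$ can be moved to one obtained by bubblings from a structure with at most one branch point (of some order).
\end{introtheorem}

Both rest on the following statement, which needs no hypothesis on the holonomy. A \emph{double disk} at a simple branch point $p$ is an embedded closed disk around $p$ on which the developing map is a two-fold branched cover of a Jordan disk.

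\begin{introtheorem}\label{thm:D}
Let $p$ be a simple branch point of a structure on $\Sigma$, and let $K\subset\Sigma\setminus\{p\}$ be closed in $\Sigma$, with non-empty interior. After finitely many moves of $p$, each supported in a double disk disjoint from $K$, some double disk at $p$ meets $K$.
\end{introtheorem}

We do not settle the Connectedness Problem for closed surfaces. Nor do we count components in the presence of tame punctures or of poles of even order.

\subsubsection*{Outline of the proof of Theorem \ref{thm:A}}
The difficulty in moving a branch point along a prescribed path is that the structure may degenerate before the path is completed. We never prescribe a path. If $p$ cannot reach $K$, then a fixed projective disk survives in all the structures obtained by moving $p$. Its tangent vector at the center gives a bounded plurisubharmonic function on this family, and the maximum principle leads to a contradiction. This is Theorem \ref{thm:D}.

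Next we let $K$ be a tiny neighborhood of the asymptotic directions at the poles. Changing the framing is a surgery inside $K$, so it commutes with the moves that bring $p$ to $K$. A small change of framing then places an asymptotic value just in front of $p$, and $p$ falls into the pole. This gives Theorem \ref{thm:B}. Finally, a branch point that travels between poles along an arc grafts that arc. We use this to connect all half-bubblings, one ideal triangulation at a time.

\subsection{Relation to other work}
The classification of unbranched structures is due to Goldman \cite{Go} for quasi-Fuchsian holonomy, and Baba \cite{Ba} proved the Grafting Conjecture for purely loxodromic holonomy on closed surfaces. For the latter holonomies, \cite{CDF} notes that all bubblings of unbranched structures lie in one component. The issue left open is whether there are other components. Theorem \ref{thm:B} is the step that excludes them in our setting. For more on the quasi-Fuchsian case see \cite{Ru}, and for the existence of structures with given branch data see \cite{LF}.

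We take twin paths from \cite{CDF}, along with the idea that moving branch points can produce graftings. Moving a branch point is a Schiffer variation, and its Kodaira--Spencer class is well known (see \cite{FR}). The local theory at poles goes back to Nevanlinna \cite{Ne} and Elfving \cite{El}; for the monodromy see \cite{AB}. We use the grafting theorem of Gupta and Mj \cite{GM}, who also describe by grafting the unbranched structures on $\CC$ with given asymptotic values. Passing between triangulations by flips is familiar from the work of Fock and Goncharov \cite{FG}. The positivity behind Theorem \ref{thm:D} is a theorem of Keel \cite{Ke}.

\subsection*{Outline of the paper}
Section \ref{sec:basics} sets up the structures and the surgeries. Theorem \ref{thm:D} is proved in Section \ref{sec:complex}, Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:absorb}, and Theorem \ref{thm:A} in Section \ref{sec:odd}.

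\section{Basics on branched structures with poles}\label{sec:basics}

\subsection{Tracts, logarithmic ends, and framing}\label{subsec:tracts}
A branched $\cp$--structure on $\Sigma$ is given by a representation $\rho$ and a $\rho$--equivariant map $\dev:\widetilde\Sigma\to\cp$. The map is an orientation preserving local homeomorphism, except over finitely many \emph{branch points} of $\Sigma$, where it has the form $z\mapsto z^{j+1}$. The integer $j\geq1$ is the \emph{order}, and the point is \emph{simple} if $j=1$. Structures are considered up to isotopy.

We allow two kinds of punctures. At a \emph{cone point} the structure has a chart $z\mapsto z^\theta$ with $\theta>0$ not an integer. This is the local form of the tame, relatively elliptic structures of \cite[Theorems D and E]{BBCR}. At a \emph{pole} the Schwarzian derivative has a pole of order $m+2\geq3$. We regard a pole as a boundary circle at infinity with $m$ marked points, called \emph{tips}, which divide it into \emph{boundary segments}. Isotopies fix the boundary.

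The geometry at a pole is described by two kinds of regions.
\begin{itemize}
\item Each tip $x$ has a neighborhood $T$ which is a \emph{tract}. This is a closed half-plane on whose lift $\dev$ is a universal covering of $\overline D\setminus\{w\}$, where $D$ is a round disk and $w\in D$. The point $w$ is the \emph{value} of the lifted tip.
\item Each boundary segment has a neighborhood which is a \emph{logarithmic end}. Its two tips have distinct values $w,w'$, and the region is one of the two halves into which the universal cover of $\cp\setminus\{w,w'\}$ is cut by a lift of a simple arc from $w$ to $w'$.
\end{itemize}
Conversely, a puncture surrounded by $m$ tracts and $m$ logarithmic ends is a pole of order $m+2$. These facts are classical; see \cite{Ne,El} and \cite[\S\S4--5]{GM}. Briefly, for the converse, logarithms of $\dev$ identify a neighborhood of the puncture quasiconformally with the end of a flat cone, and $\dev$ is injective on flat disks of a fixed radius. Nehari's bound then makes the Schwarzian meromorphic, and the number of tracts gives the order.

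The values of the lifted tips form a $\rho$--equivariant map $F$, the \emph{framing}. After choosing one lift of each tip, the framings of $\rho$ form a product of copies of $\cp$. The word \emph{residual} refers to this product. We often use the same letter for a region of $\Sigma$ and for a lift of it.

\subsection{Moving branch points}
A \emph{branched disk} is an embedded closed disk in $\Sigma$, with no branch point on its boundary, on which $\dev$ is a branched covering of a Jordan disk. An \emph{elementary move} replaces it by another branched disk with the same image and the same boundary values. Such moves displace, split and merge branch points, and they preserve $\rho$, $F$ and $k$. We write $\sigma\sim\sigma'$ if two structures differ by finitely many elementary moves. The equivalence classes are what we call \emph{components}; compare \cite{CDF}.

\emph{Twin paths} are two embedded paths that start at a simple branch point $p$, are otherwise disjoint, and develop injectively onto the same arc. We require their interiors to avoid branch points. A thin neighborhood of two corresponding initial segments is a double disk. So we can \emph{slide} $p$ along the twins, that is, cut along the two segments and reglue crosswise. The remaining segments are twin paths for the new branch point.

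\subsection{Grafting and half-bubbling}
An \emph{ideal arc} is an embedded arc joining two tips, and a \emph{ray} is an embedded arc joining a tip to an unbranched point. Such an arc is \emph{graftable} if it avoids the branch points and develops injectively, endpoints included. We also ask that its image be circular near the tips.

Given a graftable arc $\eta$, cut $\Sigma$ along it and insert $\cp\setminus\dev(\eta)$. For an ideal arc this is the \emph{grafting} $\Gr_\eta\sigma$. For a ray it is a \emph{half-bubbling}, which creates a simple branch point at the end of the ray. For a compact arc it is a \emph{bubbling}. These surgeries preserve the framed holonomy, and they depend only on the isotopy class of $\eta$ through graftable arcs with the same endpoints. Grafting along the edge of a logarithmic end does not change the structure.

Shortening a ray or a compact arc amounts to sliding a branch point along the two sides of the inserted region. A short compact arc can be moved anywhere, so the class of a bubbling depends only on the class of $\sigma$ (see \cite{CDF}).

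We write $\beta_x(\sigma)$ for a half-bubbling along a ray from the tip $x$. There is a second way to create a branch point near $x$. Cut a tract $T$ along the lift of a radial segment, from an interior point $y$ to $\partial T$. Cut a copy of $\overline D$ along the same segment, and glue the two crosswise. The resulting \emph{branched tract} is a half-plane with one simple branch point, and its boundary is again a line covering $\partial D$. We write $\alpha_x(\sigma)$ for a structure obtained by replacing $T$ with a branched tract.

\begin{lemma}\label{lem:alphabeta}
The following hold.
\begin{enumerate}
\item The classes of $\alpha_x(\sigma)$ and $\beta_x(\sigma)$ depend only on $x$ and on the class of $\sigma$. The operations $\beta_x$ commute with each other on classes.
\item If $e$ is a graftable ideal arc from $x'$ to $x$, then $\beta_{x'}(\sigma)\sim\alpha_x(\Gr_e\sigma)$.
\item If $x'$ and $x$ are the ends of a boundary segment, then $\beta_{x'}(\sigma)\sim\alpha_x(\sigma)$.
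\end{enumerate}
\end{lemma}

\begin{proof}
(1) After shortening and an isotopy, a ray is radial in a tract $T$ that is as small as we like. The half-bubbling is then determined by the endpoint $y\in T$ of the ray.

Likewise, $\alpha_x(\sigma)$ is determined by the end $y$ of the cut, if we glue so that the boundary on the left of the cut stays in place. The other ways of gluing correspond to the translates of $y$ under the deck group of $T$. Performing $\alpha_x$ in a smaller tract is a special case of performing it in $T$.

In both constructions, nearby positions of $y$ give structures that differ by an elementary move. As the interior of $T$ is connected, the class is independent of $y$. We can take $T$ disjoint from the supports of finitely many given moves, so the class depends only on that of $\sigma$. Short rays can be chosen disjoint, which gives the commutativity.

(2) Choose a small tract at $x$, over a disk $D$ which $\dev(e)$ meets in a single final segment. Let $\eta$ be $e$ with a last piece of this segment removed. The half-bubbling along $\eta$ and the grafting along $e$ differ only in the component of $\dev^{-1}(\overline D)$ at $x$. That component is a branched tract in the former and a tract in the latter.

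(3) Apply (2) to the edge of a logarithmic end.
\end{proof}

\subsection{Signs at the poles}\label{subsec:signs}
Let $c_i$ be a smooth simple loop around the $i$--th pole, enclosing no branch point. The velocity of its developed image is a path of non-zero tangent vectors to $\cp$, from some vector $u$ to $\rho(c_i)u$. The space of non-zero tangent vectors is $(\CC^2\setminus\{0\})/\pm1$. Lifting the path to $\CC^2\setminus\{0\}$ therefore selects one of the two lifts of $\rho(c_i)$ to $\slc$. This choice is unaffected by regular homotopies of $c_i$, and hence by elementary moves.

After fixing reference lifts, we record the choices as a vector $\eps(\sigma)\in(\ZZ/2)^b$, where $b$ is the number of poles. Let $\mathbf e_1,\dots,\mathbf e_b$ be the standard basis.

\begin{lemma}\label{lem:signs}
Grafting along an arc from the $i$--th to the $j$--th pole adds $\mathbf e_i+\mathbf e_j$ to $\eps$. Half-bubbling at the $i$--th pole adds $\mathbf e_i$.
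\end{lemma}

\begin{proof}
Let $c_i$ cross each end of the arc inside a tract, along a small circle around the value. The surgery adds one full turn of that circle to the developed curve. The velocity of a circle is a non-contractible loop of tangent vectors.
\end{proof}

\section{The complex analytic point of view}\label{sec:complex}

This section contains the proof of Theorem \ref{thm:D}.

\subsection{Positivity of a cotangent line}
Let $\overline M_{g,N}$ be the coarse moduli space of stable curves with $N$ marked points, where $2g+N-1>2$. Let $L$ be the $\mathbb Q$--line bundle whose fiber is the cotangent line at the last marked point $x$. We use two results.
\begin{itemize}
\item $L$ is nef and big, and every subvariety on which it is not big lies in the boundary \cite[Theorem 0.4]{Ke}. (There $\overline M_{g,N}$ appears as the universal curve, and $L$ as the relative dualizing sheaf twisted by the sections.)
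\item For a nef line bundle on a projective variety, the augmented base locus is the union of the subvarieties on which it is not big. This is Nakamaye's theorem \cite{Na}, in the form of \cite[Theorem 1.4]{Bi}.
\end{itemize}

\begin{lemma}\label{lem:sections}
Some power $L^d$ has sections $s_0,\dots,s_r$ that vanish on the boundary, have no common zero in $M_{g,N}$, and define an injective map $M_{g,N}\to\mathbb{CP}^r$.
\end{lemma}

\begin{proof}
Choose an ample line bundle $A$ whose sections vanishing on the boundary embed $M_{g,N}$. All positive powers of $A$ have the same property. By the two results above, after replacing $A$ with a power, the base locus of $L^d\otimes A^{-1}$ lies in the boundary for some $d$. Multiply the sections of this bundle by the sections of $A$ that vanish on the boundary.
\end{proof}

For a smooth marked curve $X$ and a non-zero vector $u\in T_xX$, put
$$G(X,u)=\big(s_0(u^{\otimes d}),\dots,s_r(u^{\otimes d})\big)\in\CC^{r+1}\setminus\{0\}.$$
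This depends holomorphically on $(X,u)$, and it determines $X$.

\begin{lemma}\label{lem:compact}
Let $X_\nu$ be smooth marked curves converging to $X_\infty\in\overline M_{g,N}$. Let $j_\nu:\DD\to X_\nu$ be conformal embeddings with $j_\nu(0)=x$ that avoid the other marked points, and let $u_\nu=j_\nu'(0)$.
\begin{enumerate}
\item The sequence $G(X_\nu,u_\nu)$ is bounded, and it tends to $0$ if $X_\infty$ lies in the boundary.
\item If $G(X_\nu,u_\nu)$ stays away from $0$, then a subsequence of $j_\nu$ converges near $0$ to a conformal embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in a local universal deformation of $X_\infty$. Let $z$ be a fiber coordinate centered at $x$, such that $\{|z|\leq1\}$ contains no node and no other marked point. Give each $X_\nu$, with all marked points removed, its complete hyperbolic metric. These metrics converge near the circle $\{|z|=1\}$. So there is $\ell>0$ such that no essential loop of length less than $\ell$ meets this circle.

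Choose $t>0$ so that the circles $\{|\zeta|=t'\}$ with $t'\leq t$ have length less than $\ell$ in the hyperbolic metric of $\DD\setminus\{0\}$. By the Schwarz--Pick lemma their images under $j_\nu$ also have length less than $\ell$. These images are essential, so they avoid $\{|z|=1\}$. Hence $j_\nu$ maps $\{|\zeta|\leq t\}$ into $\{|z|<1\}$, and $|dz(u_\nu)|\leq 1/t$.

Locally $s_a=f_a\,(dz)^d$, with $f_a$ holomorphic and zero on the boundary. This gives (1). In (2) the numbers $|dz(u_\nu)|$ are also bounded below, and Montel's theorem applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}
Let $\mathcal C$ be the set of structures obtained from the given one by moves of $p$ in double disks disjoint from $K$. Each of them contains a copy of $K$. Suppose that, in all of them, every double disk at $p$ is disjoint from $K$. Then $\mathcal C$ is closed under all moves in double disks at $p$.

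Fix a projective embedding $j:\DD\to K$ that avoids the branch points. For $\tau\in\mathcal C$, let $X_\tau$ be the underlying closed Riemann surface, marked at the punctures, at the branch points, and at $x=j(0)$. The number $N$ of marked points is at least $n+2$. Let $u_\tau=j'(0)$ and
$$\Phi(\tau)=\|G(X_\tau,u_\tau)\|>0 .$$
Choose $\tau_\nu\in\mathcal C$ with $\Phi(\tau_\nu)\to\sup_{\mathcal C}\Phi$. By Lemma \ref{lem:compact} the supremum is finite. After passing to a subsequence, the curves $X_\nu=X_{\tau_\nu}$ converge to a smooth curve $X_\infty$, and the embeddings $j_\nu$ converge near $0$ to an embedding $j_\infty$. Put $u_\infty=j_\infty'(0)$.

\subsubsection*{The projective structures converge}
Choose a holomorphic family of projective structures on the closed curves near $X_\infty$. Relative to it, $\tau_\nu$ is given by a meromorphic quadratic differential $q_\nu$ with poles at the marked points. The orders of these poles do not depend on $\nu$, so the $q_\nu$ lie in the fibers of a vector bundle of finite rank.

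The maps $j_\nu^{-1}$ are projective charts, and they converge near $x$. Thus $q_\nu$ converges near $x$. If the $q_\nu$ were unbounded, rescaling would give in the limit a non-zero differential on $X_\infty$ that vanishes on an open set. So, along a subsequence, $q_\nu$ converges.

At $p$, the equation $y''+\frac12q_\nu y=0$ has exponents $-\frac12$ and $\frac32$ and no logarithmic solution. Its Frobenius solutions can be chosen to converge, and their ratio has a double zero at $p$. Taking square roots and rescaling by a constant, we obtain coordinates $z_\nu\to z_\infty$ centered at $p$ such that $z_\nu^2$ is a developing map of $\tau_\nu$. They are defined on disks $\{|z_\nu|\leq1\}$ that contain no other marked point.

\subsubsection*{The maximum principle}
For $|t|<1/4$ and $\nu\leq\infty$, remove $\{|z_\nu|\leq 1/2\}$ from $X_\nu$. Glue in the disk $\{\zeta:|\zeta^2+t|<1\}$ by the map
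$$\zeta=z_\nu\,(1-t/z_\nu^2)^{1/2},$$
and mark the point $\zeta=0$ in place of $p$. This gives a holomorphic family $X_\nu(t)$ of marked curves.

For finite $\nu$, the function $\zeta^2+t$ extends the developing map. So $X_\nu(t)$ underlies a structure obtained from $\tau_\nu$ by a move in a double disk, and this structure belongs to $\mathcal C$. Hence $\|G(X_\nu(t),u_\nu)\|\leq\sup\Phi$. In the limit,
$$\|G(X_\infty(t),u_\infty)\|\leq\|G(X_\infty(0),u_\infty)\|\qquad\text{for }|t|<1/4 .$$
A holomorphic map to $\CC^{r+1}$ whose norm has an interior maximum is constant. By Lemma \ref{lem:sections}, the family $X_\infty(t)$ is then constant in moduli space, so its Kodaira--Spencer class vanishes.

This class is represented by the vector field $-\frac{1}{2z}\partial_z$ on an annulus around $p$, where $z=z_\infty$. Let $Q=Q(z)\,dz^2$ be a quadratic differential that is holomorphic at $p$ and has at most simple poles at the other marked points. The Serre pairing of the class with $Q$ is a non-zero multiple of $Q(0)$. Such differentials are the sections of a line bundle of degree $4g-4+N-1\geq2g$, which has no base point. So one of them has $Q(0)\neq0$, a contradiction. \qed

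\section{Absorbing branch points}\label{sec:absorb}

In this section we prove Theorems \ref{thm:B} and \ref{thm:C} by the same argument. A \emph{target} is either a tip or a chosen branch point. For a branch point $x$, the \emph{value} is $F(x)=\dev(x)$. A \emph{tract} at $x$ is a branched disk that covers a round disk and is branched only at $x$.

\subsection{Twin paths to a target}
A \emph{twin pair to} a target $x$ is a pair of twin paths from a simple branch point other than $x$, whose lifts satisfy the following. The first one ends at a lift $\xi$ of $x$. The second one ends either at an unbranched point (\emph{type I}) or at the same lift $\xi$ (\emph{type II}). The common developed image is a simple arc $c$ ending at $w=F(\xi)$, which we take to be circular near $w$.

\begin{lemma}\label{lem:absorb}
Suppose that $\sigma$ has a twin pair to $x$, and that all branch points other than $x$ are simple.
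\begin{enumerate}
\item If $x$ is a tip, then $\sigma$ is equivalent to a half-bubbling.
\item If $x$ is a branch point, then $\sigma$ is equivalent to a bubbling, or to a structure in which one more branch point has merged with $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first a pair of type I. Let $D$ be a small disk around $w$. Let $T$ be the tract at $x$ over $D$, and let $\Delta$ be the disk over $D$ around the endpoint of the second twin. Slide the branch point until its image is in $D$. Then $T$ and $\Delta$ are glued crosswise along a segment.

If $x$ is a tip, they form a branched tract. So $\sigma\sim\alpha_x(\sigma')$ for some $\sigma'$, and Lemma \ref{lem:alphabeta}(3) applies. If $x$ is a branch point, they form a branched disk, and an elementary move merges its two branch points.

A pair of type II is a null-homotopic simple loop based at $x$, so it bounds a disk $E$. We use induction on the number of branch points inside $E$. Gluing the two twins to each other turns $E$ into a sphere $\widehat E$, and $\dev$ into a branched covering $f:\widehat E\to\cp$. The starting point of the twins becomes a regular point of $f$, and $f$ has finite local degree at $\xi$.

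If $\deg f=1$, then $E$ is a copy of $\cp\setminus c$. So $\sigma$ is a half-bubbling, or a bubbling along an arc ending at $x$. In the latter case an elementary move near $x$ shortens the arc away from $x$.

If $\deg f\geq2$, then $f$ has at least two critical points, so $E$ contains branch points in its interior. After small moves, their images are distinct and do not lie on $c$. Join $w$ to these images by arcs that meet each other, and meet $c$, only at $w$. Call the union $Y$. The complement of $Y$ is a disk without critical values, so the graph $f^{-1}(Y)$ is connected.

Some edge of this graph joins $\xi$ to a branch point $p'$, since otherwise the edges at $\xi$ would form the whole graph. The two edges at $p'$ are twin paths inside $E$. The second one ends at a preimage of $w$, which is either an unbranched point or $\xi$. So they form a pair of type I, or a pair of type II that encloses fewer branch points.
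\end{proof}

\subsection{Changing the values}
Let $K$ be a disjoint union of tracts $T_x$ of $\sigma$, over disks $D_x$, where $x$ ranges over a set of targets. We always take these disks small enough that the two ends of a lifted boundary segment have disjoint disks.

For $F\in\prod_xD_x$, replace each $T_x$ with the tract over $D_x$ that has value $F(x)$ and the same boundary. Call the result $\sigma_F$. It has holonomy $\rho$, and its logarithmic ends are those of $\sigma$ with their values changed. If the only target is a branch point, then $\sigma_F\sim\sigma$. In all cases, \emph{a move supported outside $K$ can be performed on all the structures $\sigma_F$ at once}.

\begin{lemma}\label{lem:contact}
Suppose that $\rho$ is non-trivial on every essential simple closed curve, and that no circle $\partial D_x$ contains a fixed point of a non-trivial element of $\rho(\pi_1(\Sigma))$. Let $p\notin K$ be a simple branch point. Then there is a non-empty open set of $F\in\prod_xD_x$ for which, after moving $p$, the structure $\sigma_F$ has a twin pair to one of the targets.
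\end{lemma}

\begin{proof}
Let $F_0$ be the values of $\sigma$. By Theorem \ref{thm:D}, after moves outside $K$, some double disk at $p$ meets $K$. In this disk take twin paths $\tau_1,\tau_2$, one of which reaches $K$. Stop them the first time that either one meets $K$. Let $y_1\neq y_2$ be their endpoints, labeled so that $y_1\in\partial T_x$ for some target $x$.

Lift the twins so that $y_1$ lies on the tract of the chosen lift $\xi$ of $x$. Then $u=\dev(y_1)=\dev(y_2)$ lies on $\partial D_x$. Slide $p$ close to the endpoints, so that the developed arc $c$ is short and meets $\overline{D_x}$ only at $u$. So far nothing has changed in $K$, so these twins exist in every $\sigma_F$.

Take $F$ with $w=F(x)$ close to $u$, and with all other values close to those of $F_0$. This is an open condition. Prolong $c$ by the segment from $u$ to $w$. In $\sigma_F$ the path $\tau_1$ continues to $\xi$. There are four cases for $\tau_2$.
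\begin{enumerate}
\item If $y_2\notin K$, then $\tau_2$ continues to an unbranched point near $y_2$.
\item If $y_2$ lies on the tract of $\xi$, then $\tau_2$ continues to $\xi$ on another sheet.
\item If $y_2$ lies on the tract of a different target, then the value of that tract stays at a definite distance from $u$, which is on the boundary of its disk. So $\tau_2$ continues to an unbranched point near $y_2$.
\item Suppose that $y_2$ lies on the tract of $\delta\xi$, where $1\neq\delta\in\pi_1(\Sigma)$. The two twins and an arc in $T_x$ form a simple closed curve representing $\delta^{\pm1}$. So $\rho(\delta)\neq1$, and therefore $\rho(\delta)u\neq u$. The value $\rho(\delta)w$ of this tract stays at a definite distance from $u$, and again $\tau_2$ continues to an unbranched point near $y_2$. The new parts of the two twins are disjoint in $\Sigma$: seen in the tract of $\xi$, one develops near $u$ and the other near $\rho(\delta)^{-1}u$.
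\end{enumerate}
We get a pair of type II in the second case, and of type I in the others.
\end{proof}

The hypothesis on the circles $\partial D_x$ excludes only countably many points, so it can be met by arbitrarily small disks.

\begin{proof}[Proof of Theorem \ref{thm:C}]
We use induction on $k$. Choose a branch point $x$ as the target, and split all the others into simple ones. If there are no others, we are done. Otherwise apply Lemmas \ref{lem:contact} and \ref{lem:absorb}, recalling that $\sigma_F\sim\sigma$. Either the order of $x$ increases, and we repeat the argument, or $\sigma$ is equivalent to a bubbling of a structure $\sigma'$ with $k-2$ branch points. The theorem holds for $\sigma'$ by induction, and the class of a bubbling depends only on the class of $\sigma'$.
\end{proof}

\subsection{Generic framings}
From now on the targets are all the tips.

\begin{lemma}\label{lem:countable}
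For a given $\rho$ there are countably many families $(\sigma_F)_{F\in\prod D_x}$ such that every structure with holonomy $\rho$ is equivalent to a member of one of them.
\end{lemma}

\begin{proof}
Let $Z\subset\cp$ be a countable, dense, $\rho$--invariant set containing the fixed points of the holonomies around the cone points. Call a circle \emph{rational} if it contains three points of $Z$.

Given a structure, choose tracts over small disks with rational boundary. By changing the values within these disks and moving the branch points slightly, we may assume that all tips and branch points develop into $Z$. It suffices to show that there are only countably many structures with this property.

Cut off the logarithmic ends along arcs of rational circles. What remains is compact, once the tips and cone points are added. It can be divided into finitely many triangles, each developing injectively onto a triangle with vertices in $Z$ and sides on rational circles. The isotopy class of this triangulation and the finite list of images determine the structure.
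\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider one of the families of Lemma \ref{lem:countable}, with at least one branch point. We may assume that its branch points are simple. Let $U\subset\prod D_x$ be the interior of the set of $F$ for which $\sigma_F$ is equivalent to a half-bubbling.

We claim that $U$ is dense. Given $F_0$, choose arbitrarily small disks $D'_x\subset D_x$ around its values, with boundary circles as in Lemma \ref{lem:contact}. The family obtained from $\sigma_{F_0}$ and its tracts over the $D'_x$ is the restriction of the original family to $\prod D'_x$. By Lemmas \ref{lem:contact} and \ref{lem:absorb}, the set $U$ meets $\prod D'_x$. This proves the claim.

The union over all families of the sets $\prod D_x\setminus U$ is meager. For $F$ outside this union and $k\geq1$, every structure in $\M_k(\rho,F)$ is equivalent to a half-bubbling of a structure in $\M_{k-1}(\rho,F)$. We conclude by induction on $k$, using Lemma \ref{lem:alphabeta}(1).
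\end{proof}

\section{Structures with poles of odd order}\label{sec:odd}

We now assume the hypotheses of Theorem \ref{thm:A}. We fix a framing $F$ that satisfies the conclusion of Theorem \ref{thm:B} and the following condition:
\begin{itemize}
\item[(N)] the two ends of every lift of a non-trivial ideal arc, including the arcs parallel to boundary segments, have distinct values.
\end{itemize}
Such framings are residual. Indeed, there are countably many arcs, and each of them excludes a proper algebraic set of framings. For an arc from a tip to itself this uses that $\rho$ is non-trivial on essential simple closed curves.

All structures in this section have framed holonomy $(\rho,F)$.

\subsection{Graftable triangulations}
By a \emph{triangulation} $\Tri$ we mean the set of interior edges of an ideal triangulation of $\Sigma$ with vertices at the tips. It is \emph{graftable} on $\sigma$ if its edges are represented by disjoint graftable arcs. In that case, for $\mathbf n\in\NN^{\Tri}$, we write $\Gr_{\mathbf n}\sigma$ for the result of grafting $\mathbf n(e)$ times along each edge $e$. The triangulation remains graftable on $\Gr_{\mathbf n}\sigma$.

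\begin{lemma}\label{lem:triangulable}
Every unbranched structure has a graftable triangulation.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{GM}, the structure is obtained from a crowned hyperbolic surface by grafting along a measured lamination. Apart from the sides of the crowns, the lamination consists of a compactly supported part and of finitely many arcs joining boundary cusps.

Let $Y$ be a component of the complement of these arcs. Suppose that $Y$ is not simply connected. Then a crown of $Y$ is parallel to a simple closed geodesic $\gamma$. The compact part of the lamination in $Y$ lies in the convex core, so it does not enter this crown. The crown therefore develops into a round disk, and $\rho(\gamma)$ is hyperbolic. This contradicts the hypothesis on $\rho$.

So every component is an ideal polygon containing no leaves, and it develops onto an ideal polygon in a round disk. Its sides and diagonals develop onto circular arcs. Adding diagonals gives the triangulation.
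\end{proof}

We will build structures from polygons as follows. A \emph{polygon} is an unbranched structure on a disk with tips on its boundary, made of tracts and logarithmic ends near the boundary as in \S\ref{subsec:tracts}. Suppose that a system of ideal arcs cuts $\Sigma$ into disks, and that each disk carries a polygon whose values are given by $F$.

For each arc $e$, choose a circular arc $c_e$ joining the values of its ends. In each of the two logarithmic ends that face $e$, the sufficiently deep lifts of $c_e$ form a sequence, which we number consecutively toward the boundary. Truncate each end along one of these lifts, and glue the two cuts. This produces an unbranched structure on $\Sigma$. Cutting one sheet deeper on one side and one sheet shallower on the other does not change it. So it depends only on the sum of the two indices at each arc.

\begin{lemma}\label{lem:common}
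If $\Tri$ is graftable on two unbranched structures $\sigma$ and $\sigma'$, then $\Gr_{\mathbf n}\sigma=\Gr_{\mathbf n'}\sigma'$ for some $\mathbf n,\mathbf n'\in\NN^{\Tri}$.
\end{lemma}

\begin{proof}
Cut $\sigma$ along $\Tri$ and attach a logarithmic end to each side of each cut. Every triangle becomes a polygon with three tips. By Nevanlinna's theorem \cite{Ne}, this is a structure on $\CC$ whose Schwarzian is a polynomial of degree one. All such polynomials are equivalent under affine changes of coordinate, with any cyclic labeling of the tips, and three values determine a M\"obius transformation. So the polygon is determined by its values, and $\sigma$ and $\sigma'$ give the same polygons.

When $\mathbf n(e)$ is large, the region inserted along $e$ contains lifts of $c_e$ that are as deep as we like on both sides. So for large $\mathbf n$, the structure $\Gr_{\mathbf n}\sigma$ is glued from these polygons as above. The sum of the indices at $e$ is $\mathbf n(e)+a(e)$, with $a(e)$ independent of $\mathbf n$. The same holds for $\sigma'$, with constants $a'(e)$. Choose $\mathbf n$ and $\mathbf n'$ large with $\mathbf n+a=\mathbf n'+a'$.
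\end{proof}

\begin{lemma}\label{lem:flip}
Let $\Tri$ and $\Tri'$ differ by a flip. Then there is an unbranched structure $\sigma$ such that both $\Tri$ and $\Tri'$ are graftable on $\Gr_{\mathbf n}\sigma$, for all $\mathbf n\in\NN^{\Tri\cap\Tri'}$.
\end{lemma}

\begin{proof}
The common edges cut $\Sigma$ into triangles and one quadrilateral. By (N), the vertices of each piece have pairwise distinct values. So there is a Jordan domain in $\cp$ that has these values on its boundary in the correct cyclic order, with sides that are circular near the vertices.

Attach a logarithmic end to each side of each domain, and glue the resulting polygons as above. The domains embed in the structure $\sigma$ obtained in this way. Their sides are graftable, and so are both diagonals of the quadrilateral. Grafting along the common edges leaves the domains intact.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
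A pole of odd order has an odd number of tips. By Lemma \ref{lem:alphabeta}(3), we have $\beta_{x'}(\sigma)\sim\alpha_x(\sigma)$ whenever $x,x'$ are consecutive tips, in either order. Going twice around the pole, we find that all the structures $\alpha_x(\sigma)$ and $\beta_x(\sigma)$, for $x$ a tip of the $i$--th pole, lie in a single class. We denote it by $B_i\sigma$. This is the only place where the order of the poles is used.

If $e$ is a graftable arc between the $i$--th and $j$--th poles, Lemma \ref{lem:alphabeta}(2) now reads
\begin{equation}\label{eq:walk}
B_i\sigma=B_j(\Gr_e\sigma).
\end{equation}
In words, a branch point can travel from one pole to another along $e$, and it grafts $e$ as it goes. By Lemma \ref{lem:signs}, $\eps(B_i\sigma)=\eps(\sigma)+\mathbf e_i$.

\subsubsection*{One branch point and one triangulation}
Let $\mathcal S_{\Tri}$ be the set of classes $B_i\sigma$, where $i$ is any pole and $\sigma$ is an unbranched structure on which $\Tri$ is graftable. It is non-empty by Lemma \ref{lem:flip}. We claim that $\eps$ maps $\mathcal S_{\Tri}$ bijectively onto a coset of the subgroup $H\subset(\ZZ/2)^b$ of vectors with even sum.

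Regard $\Tri$ as a graph whose vertices are the poles. It is connected, because its edges cut $\Sigma$ into disks. For $\mathbf n\in\NN^{\Tri}$, let $\partial\mathbf n\in H$ be the vector of degrees modulo $2$ in the graph with $\mathbf n(e)$ copies of each edge $e$. Then $\eps(\Gr_{\mathbf n}\sigma)=\eps(\sigma)+\partial\mathbf n$, and $\partial\mathbf n$ takes every value in $H$. So the image of $\mathcal S_{\Tri}$ contains a coset of $H$.

Let $B_i\sigma$ and $B_j\sigma'$ lie in $\mathcal S_{\Tri}$. By Lemma \ref{lem:common} there is a common grafting $\tau=\Gr_{\mathbf n}\sigma=\Gr_{\mathbf n'}\sigma'$. Adding the same vector to $\mathbf n$ and $\mathbf n'$, we may assume that all their entries are positive and that $\partial\mathbf n=0$. Applying \eqref{eq:walk} along an Euler circuit for $\mathbf n$ based at $i$ gives $B_i\sigma=B_i\tau$. Moreover,
$$\eps(B_i\sigma)+\eps(B_j\sigma')=\partial\mathbf n'+\mathbf e_i+\mathbf e_j\in H .$$
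So the image of $\mathcal S_{\Tri}$ is a single coset. If the two classes have the same signs, then $\partial\mathbf n'=\mathbf e_i+\mathbf e_j$. In that case there is an Euler path for $\mathbf n'$ from $j$ to $i$, and \eqref{eq:walk} gives $B_j\sigma'=B_i\tau=B_i\sigma$. This proves the claim.

\subsubsection*{Changing the triangulation}
Let $\Tri$ and $\Tri'$ differ by a flip, and let $\sigma$ be as in Lemma \ref{lem:flip}. The graph $\Tri\cap\Tri'$ is still connected, because its edges still cut $\Sigma$ into disks. So the classes $B_1(\Gr_{\mathbf n}\sigma)$, for $\mathbf n\in\NN^{\Tri\cap\Tri'}$, realize $2^{b-1}$ different sign vectors. They belong to both $\mathcal S_{\Tri}$ and $\mathcal S_{\Tri'}$, and each of these sets has $2^{b-1}$ elements. Hence $\mathcal S_{\Tri}=\mathcal S_{\Tri'}$.

Any two triangulations are related by flips \cite{Ha}, so $\mathcal S_{\Tri}$ does not depend on $\Tri$. By Theorem \ref{thm:B} and Lemma \ref{lem:triangulable}, it contains every component of $\M_1(\rho,F)$. This proves the theorem for $k=1$. We have also shown that every such component has the form $B_1\sigma$.

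\subsubsection*{More branch points}
By Theorem \ref{thm:B}, every component of $\M_k(\rho,F)$ has the form $B_{i_k}\cdots B_{i_1}\sigma$ with $\sigma$ unbranched. Write $B_{i_1}\sigma=B_1\sigma'$ with $\sigma'$ unbranched, and commute $B_1$ to the left using Lemma \ref{lem:alphabeta}(1). Repeating this, we see that $B_1^{k-1}$ maps the components of $\M_1(\rho,F)$ onto those of $\M_k(\rho,F)$. This map translates $\eps$ by the constant $(k-1)\mathbf e_1$. Therefore $\eps$ distinguishes the components of $\M_k(\rho,F)$, and there are $2^{b-1}$ of them. \qed

\end{document}
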